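\documentclass[english]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\su}{\subseteq}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpn}{\mathbb{F}_p^n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{St}

\begin{document}
\title{Improved bounds for the Erd\H{o}s--Ginzburg--Ziv Problem\\ via Hilbert functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
The Erd\H{o}s--Ginzburg--Ziv constant $\s(\Z_m^n)$ is the number of points in $\Z^n$ needed to guarantee $m$ of them with an integral centroid. Han and Zhang recently proved that it is at most $\binom{2n}{n}(m-1)+1$. We replace $\binom{2n}{n}$ by $\binom{2n-1}{n}+\binom{2n-2}{n-1}-n+1$, for all $m$ and $n$. The new bound is exact for $n=1$ and $n=2$, so it contains both the Erd\H{o}s--Ginzburg--Ziv Theorem and Reiher's Theorem. For every fixed $m$ we also lower the exponential base from $4$ to the base given by the slice rank method, which is less than $4$. Our main tool is a sharp inequality for the Hilbert function of a sequence in $\Fpn$ without a zero-sum subsequence of length $p$. Its proof combines the polynomial method with the Acyclicity Lemma of Peskine and Szpiro and the cohomology of the cyclic group.
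\end{abstract}

\section{Introduction}

How many points of $\Z^n$ does one need in order to be sure that some $m$ of them have their centroid in $\Z^n$? The answer is the \emph{Erd\H{o}s--Ginzburg--Ziv constant} $\s(\Z_m^n)$. Equivalently, it is the least $s$ such that every sequence of $s$ elements of $\Z_m^n$ has $m$ terms with sum zero.

Erd\H{o}s, Ginzburg and Ziv \cite{egz} showed that $\s(\Z_m)=2m-1$, and Reiher \cite{reiher} confirmed the conjecture of Kemnitz that $\s(\Z_m^2)=4m-3$. Harborth \cite{harborth} observed that $\s(\Z_m^n)\ge 2^n(m-1)+1$, with equality if $m$ is a power of $2$. For all other $m$ the growth in $n$ is exponentially faster than $2^n$, see Edel \cite{edel} and Bhowmick \cite{bhowmick}.

Upper bounds were long studied in two separate regimes. For fixed $n$, Alon and Dubiner \cite{alon-dubiner} proved a bound linear in $m$, and Zakharov \cite{zakharov} showed that $\s(\Z_p^n)\le \big(\binom{2n-1}{n}+1+o(1)\big)p$ as the prime $p$ tends to infinity. For fixed $m$, the bounds of Naslund \cite{naslund} and Sauermann \cite{sauermann} were followed by the theorem of Sauermann and Zakharov \cite{sz} that $\s(\Z_m^n)\le D_{\eps,m}(C_\eps m^\eps)^n$ for every $\eps>0$. They asked whether the base can be taken to be an absolute constant. Han and Zhang \cite{han-zhang} recently answered this question,  and an older one of Alon and Dubiner, by proving that
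\begin{equation}\label{eq-hz}
\s(\Z_m^n)\le \binom{2n}{n}(m-1)+1
\end{equation}
for all $m$ and $n$. Our first result improves (\ref{eq-hz}) for all $m\ge 2$ and $n\ge 2$.

\begin{theorem}\label{thm-uniform}
For all positive integers $m$ and $n$ we have $\s(\Z_m^n)\le K_n(m-1)+1$, where
\[K_n=\binom{2n-1}{n}+\binom{2n-2}{n-1}-n+1.\]
\end{theorem}

For $n=1,\dots,5$ the values of $K_n$ are $2,4,14,52,192$, while those of $\binom{2n}{n}$ are $2,6,20,70,252$. The ratio tends to $3/4$. The first two values are best possible. We do not use the theorems of \cite{egz} and \cite{reiher}, so we obtain a new proof of the Kemnitz conjecture by an argument that works in every dimension. For $n\ge 3$ and primes $p$ that are very large in terms of $n$, Zakharov's asymptotic bound remains stronger.

When $m$ is fixed, as in \cite{sz}, one can gain an exponential factor over (\ref{eq-hz}). For a prime $p$, let
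\[\Gamma_p=\inf_{0<\gamma<1}\frac{1+\gamma+\dots+\gamma^{p-1}}{\gamma^{(p-1)/p}}.\]
This quantity is non-decreasing in $p$, and taking $\gamma=1/2$ shows that $\Gamma_p<4\cdot 2^{-1/p}$.

\begin{theorem}\label{thm-fixed}
Let $m\ge 2$, and let $p$ be the largest prime factor of $m$. Then $\s(\Z_m^n)\le 2(m-1)\cdot\Gamma_p^n+1$ for all $n$.
\end{theorem}

In particular, a subset of $\Fpn$ in which no $p$ distinct vectors sum to zero has size at most $2(p-1)\Gamma_p^n$. We have $\Gamma_2=2$, and $\Gamma_3\approx 2.755$ is the base in the cap-set bound of Ellenberg and Gijswijt \cite{ellenberg-gijswijt}. Theorem \ref{thm-fixed} is the easier of our two bounds. It is not stated in \cite{han-zhang}, but it can also be obtained by running the argument there with polynomials of smaller degree.

Theorem \ref{thm-uniform} needs a different approach. Call a sequence $S$ in $\Fpn$ \emph{EGZ-free} if it has no subsequence of length $p$ with sum zero. Let $h_d(S)$ be the dimension of the space of functions on the terms of $S$ given by polynomials of degree at most $d$. In other words, $d\mapsto h_d(S)$ is the affine Hilbert function of the set of vectors occurring in $S$. Han and Zhang look for $2p-1$ disjoint subsequences whose spans, in the space dual to the polynomials of degree at most $n-1$, have a common point. This costs about $2p$ terms for each of the $\binom{2n-1}{n}$ dimensions. The following theorem says that $c$ dimensions can be paid for with only $(c+1)(p-1)$ terms, although we do not get to choose $c$.

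\begin{theorem}\label{thm-structure}
Let $p$ be a prime and let $S$ be a non-empty EGZ-free sequence in $\Fpn$. Then, for some integer $c\ge 1$, one can decrease $h_{n-1}(S)$ by at least $c$ by deleting at most $(c+1)(p-1)$ terms of $S$.
\end{theorem}

This is sharp for all $p$ and $n$. Indeed, let $S$ consist of $p-1$ copies of each point of $\{0,1\}^n$. The polynomials of degree at most $n-1$ give exactly the functions $f$ on $\{0,1\}^n$ with $\sum_v(-1)^{v_1+\dots+v_n}f(v)=0$. So in order to decrease $h_{n-1}(S)$ by $c$ one has to delete all copies of $c+1$ points.

We prove Theorem \ref{thm-structure} by showing that a certain chain complex is exact, and then applying a Borsuk--Ulam type argument for the group $\Z/p\Z$. For $n=1$ our complex is the cochain complex of a chessboard complex, whose connectivity was established by Bj\"orner, Lov\'asz, Vre\'cica and \v{Z}ivaljevi\'c \cite{blvz}. Such complexes have been used to give a topological proof of the Erd\H{o}s--Ginzburg--Ziv Theorem \cite{frick}. As in \cite{zakharov} and \cite{han-zhang}, the degree $n-1$ comes from the degree $n(p-1)$ of the polynomial that detects zero sums. The idea of using the top-degree part of this polynomial to pass from $p$ to $p-1$ is adapted from Zakharov's bound on the weak Erd\H{o}s--Ginzburg--Ziv constant \cite{zakharov}.

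Our results fall short of two natural goals.

\begin{question}\label{question}
Is $\s(\Z_m^n)\le \big(\binom{2n-1}{n}+1\big)(m-1)+1$ for all $m$ and $n$? Is there even an absolute constant $c<4$ such that $\s(\Z_m^n)\le c^n m$ for all $m$ and $n$?
\end{question}

The first bound holds for $n\le 2$, and our proof of Theorem \ref{thm-fixed} gives it when all prime factors of $m$ are less than $n$. In general, Theorem \ref{thm-uniform} misses it by a factor of about $3/2$. We make no progress on the second question, since $\Gamma_p\to 4$ as $p\to\infty$. The base $\Gamma_p$ is optimal for $p$-coloured sum-free sets in $\Fpn$ by a result of Lov\'asz and Sauermann \cite{lovasz-sauermann}, and we know no smaller base even for subsets of $\Fpn$ in which $x_1+\dots+x_p=0$ has only constant solutions.

\textit{Notation.} We write $[k]=\{1,\dots,k\}$. A sequence is a family $S=(a_x)_{x\in X}$ with a finite index set $X$, its length is $|S|=|X|$, and $S-Y$ is obtained by deleting the terms with indices in $Y\su X$. For a subspace $L\su\F_p^X$ and $Y\su X$ we put
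\[c_L(Y)=\dim\{f\in L\mid \supp f\su Y\}.\]
We let $L_d(S)\su \F_p^X$ be the space of functions $x\mapsto f(a_x)$ with $f$ a polynomial of degree at most $d$, and $L_{-1}(S)=0$. Thus $h_d(S)=\dim L_d(S)$. We abbreviate $c_{L_d(S)}(Y)$ to $c_d(Y)$, and note that $c_d(Y)=h_d(S)-h_d(S-Y)$.

\section{Proof Overview}

\subsection{Proof Structure}

All three theorems follow from a criterion which finds a zero-sum subsequence whenever the polynomials of low degree cannot be supported on few terms.

\begin{theorem}\label{thm-technical}
Let $p$ be a prime and let $S=(a_x)_{x\in X}$ be a non-empty sequence in $\Fpn$.
\begin{itemize}
\item[(a)] Let $d$ be an integer with $p(d+1)>n(p-1)$. Suppose that $|Y|\ge p(c_d(Y)+1)-1$ for all $Y\su X$ with $c_d(Y)\ge1$. Then $S$ is not EGZ-free.
\item[(b)] Suppose that $|Y|\ge (p-1)(c_{n-1}(Y)+1)$ for all $Y\su X$ with $c_{n-1}(Y)\ge 1$. Then for every $a\in\Fpn$, the sequence obtained by appending $a$ to $S$ is not EGZ-free.
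\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm-structure} assuming Theorem \ref{thm-technical}]
If $|S|=1$, we delete the only term. Otherwise, pick an index $x_0$. The conclusion of (b) fails for the sequence $S-\{x_0\}$ and $a=a_{x_0}$. So for some $c\ge 1$, deleting at most $(c+1)(p-1)-1$ terms from $S-\{x_0\}$ decreases $h_{n-1}$ by $c$. We delete these terms and $a_{x_0}$.
\end{proof}

To pass from primes to general $m$, we use the standard inequality $\s(\Z_{ab}^n)\le a(\s(\Z_b^n)-1)+\s(\Z_a^n)$, see \cite{harborth} or \cite{alon-dubiner}. By induction on $m$, it shows that if $\s(\Z_p^n)\le K(p-1)+1$ for all primes $p$ dividing $m$, then $\s(\Z_m^n)\le K(m-1)+1$. So it suffices to prove Theorems \ref{thm-uniform} and \ref{thm-fixed} when $m=p$ is a prime.

\begin{proof}[Proof of Theorem \ref{thm-fixed} assuming Theorem \ref{thm-technical}]
Let $d=\lfloor n(p-1)/p\rfloor$, and let $S$ be a non-empty EGZ-free sequence in $\Fpn$. By (a), there is a set $Y$ with $c_d(Y)\ge 1$ and
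\[|Y|\le p(c_d(Y)+1)-2\le (2p-2)c_d(Y).\]
Deleting $Y$ and using induction, we obtain $|S|\le (2p-2)h_d(S)$. The space $L_d(S)$ is spanned by the monomials of degree at most $d$ with all exponents at most $p-1$. For every $0<\gamma<1$, their number is at most $\gamma^{-d}(1+\gamma+\dots+\gamma^{p-1})^n$. Hence $h_d(S)\le\Gamma_p^n$.
\end{proof}

If $p<n$, then $d\le n-2$ in this proof, so $2h_d(S)\le 2\binom{2n-2}{n}\le\binom{2n-1}{n}$. This justifies the remark after Question \ref{question}.

For Theorem \ref{thm-uniform} we apply Theorem \ref{thm-structure} repeatedly. Each application costs $p-1$ terms per dimension, and $p-1$ further terms. We will charge these further terms to the quantity
\[e(S)=h_{n-1}(S)-h_{n-2}(S).\]

\begin{lemma}\label{lem-split}
Let $S=(a_x)_{x\in X}$ be an EGZ-free sequence in $\Fpn$ and let $Y\su X$. Then $c_{n-2}(Y)\le c_{n-1}(Y)$, and hence $e(S-Y)\le e(S)$. If $c_{n-2}(Y)=c_{n-1}(Y)\ge 1$, then there is a set $Z\su X$ with $|Z|\le p-1$ and $c_{n-1}(Z)\ge 1$.
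\end{lemma}

\begin{proof}
The first assertion follows from $L_{n-2}(S)\su L_{n-1}(S)$ and $e(S)-e(S-Y)=c_{n-1}(Y)-c_{n-2}(Y)$.

In the case of equality, the functions supported in $Y$ form the same non-zero subspace $W$ in $L_{n-2}(S)$ and in $L_{n-1}(S)$. So $W$ is closed under multiplication by the coordinate functions, and therefore by all polynomials. Take $f\in W$ and $y\in X$ with $f(y)\ne0$, and multiply $f$ by a polynomial representing the indicator function of the point $a_y$. The result is a non-zero element of $W$ supported in $Z=\{x\in X\mid a_x=a_y\}$. Since $S$ is EGZ-free, we have $|Z|\le p-1$.
\end{proof}

The next lemma is responsible for the term $-n+1$ in $K_n$. It uses the following version of Kneser's Theorem due to Mirandola and Z\'emor \cite{mirandola-zemor}. Let $A,B\su\F_p^X$ be non-zero subspaces, let $AB$ be the span of the pointwise products of their elements, and let $\St(AB)=\{g\in\F_p^X\mid g\cdot AB\su AB\}$. Then
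\begin{equation}\label{eq-kneser}
\dim AB\ge \dim A+\dim B-\dim\St(AB).
\end{equation}
Let us call a sequence $S$ in $\Fpn$ \emph{overloaded} if $|S|>(p-1)h_{n-1}(S)$.

\begin{lemma}\label{lem-overloaded}
Every overloaded EGZ-free sequence $S$ in $\Fpn$ satisfies $e(S)\ge n$.
\end{lemma}

\begin{proof}[Proof assuming Theorem \ref{thm-structure}]
An overloaded sequence is non-empty, so the case $n=1$ is clear. Let $n\ge 2$. Deleting terms does not increase $e(S)$, so we may assume that no proper subsequence of $S=(a_x)_{x\in X}$ is overloaded. Then every non-empty $Y\su X$ satisfies
\[|Y|=|S|-|S-Y|>(p-1)\big(h_{n-1}(S)-h_{n-1}(S-Y)\big)=(p-1)c_{n-1}(Y).\]
In particular there is no set $Z$ as in Lemma \ref{lem-split}. So if $c_{n-2}(Y)\ge1$, then $c_{n-1}(Y)\ge c_{n-2}(Y)+1$, and hence $|Y|>(p-1)(c_{n-2}(Y)+1)$. If $S$ were contained in an affine hyperplane, this would contradict Theorem \ref{thm-structure} in dimension $n-1$, because affine bijections preserve both EGZ-freeness and the spaces $L_d(S)$. Thus $\dim L_1(S)=n+1$.

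We claim that $\St(L_{n-1}(S))$ consists only of constants. Otherwise, being a subalgebra of $\F_p^X$, it contains the indicator function of a level set $Y$ of a non-constant function. Then $L_{n-1}(S)$ is the direct sum of its subspaces supported in $Y$ and in $X\setminus Y$. So $h_{n-1}(S)$ is the sum of the values of $h_{n-1}$ on the two corresponding proper subsequences, and one of them is overloaded. This contradiction proves the claim.

As $L_{n-1}(S)=L_1(S)L_{n-2}(S)$, inequality (\ref{eq-kneser}) now gives $h_{n-1}(S)\ge (n+1)+h_{n-2}(S)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-uniform} assuming Theorem \ref{thm-structure}]
We show by induction on $|S|$ that every EGZ-free sequence $S$ in $\Fpn$ satisfies
\begin{equation}\label{eq-hilbert-bound}
|S|\le (p-1)\big(h_{n-1}(S)+\max\{0,\,e(S)-n+1\}\big).
\end{equation}
If $e(S)\le n-1$, this holds by Lemma \ref{lem-overloaded}. So let $e(S)\ge n$. By Theorem \ref{thm-structure} there is a set $Y$ with $c=c_{n-1}(Y)\ge1$ and $|Y|\le (p-1)(c+1)$.

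If $c_{n-2}(Y)=c$, take $Z$ as in Lemma \ref{lem-split}. Deleting $Z$ removes at most $p-1$ terms, decreases $h_{n-1}$ and does not increase $e$. So (\ref{eq-hilbert-bound}) for $S-Z$ implies (\ref{eq-hilbert-bound}) for $S$.

If $c_{n-2}(Y)<c$, then $e(S-Y)\le e(S)-1$, and so $\max\{0,e(S-Y)-n+1\}\le e(S)-n$. Hence
\[|S|=|S-Y|+|Y|\le (p-1)\big(h_{n-1}(S)-c+e(S)-n\big)+(p-1)(c+1),\]
which is (\ref{eq-hilbert-bound}).

In $n$ variables there are $\binom{2n-1}{n}$ monomials of degree at most $n-1$, and $\binom{2n-2}{n-1}\ge n$ of them have degree exactly $n-1$. So $h_{n-1}(S)\le \binom{2n-1}{n}$ and $e(S)\le\binom{2n-2}{n-1}$, and (\ref{eq-hilbert-bound}) yields $|S|\le K_n(p-1)$.
\end{proof}

It remains to prove Theorem \ref{thm-technical}.

\subsection{Outline of proof of Theorem \ref{thm-technical}}

Suppose that $S$ is EGZ-free, and let $L=L_d(S)$. The usual polynomial $T$ that detects zero sums then vanishes on all $p$-tuples of distinct indices. Its constant term is $1$. Each of its other monomials has degree at most $d$ in one of the $p$ vector variables, and the cyclic shift of these variables permutes the monomials freely. So on tuples of distinct indices, the constant function $-1$ is the sum of the $p$ cyclic shifts of a function that lies in $L$ with respect to its last variable.

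If the same identity held on all tuples, we would get $-1=0$ by evaluating at a constant tuple. Our task is therefore to pass from tuples of distinct indices to all tuples. We do so one variable at a time, using a chain complex in whose degree $j$ part exactly $j$ variables are released from the distinctness condition, at the price of lying in $L$. In Section \ref{sec-exact} we show that this complex is exact under the hypothesis of (a). In Section \ref{sec-cyclic} we show that exactness is incompatible with the identity above.

Under the hypothesis of (b), we only know exactness for $p-1$ variables. This leaves one possible obstruction, which is given by the top-degree part of $T$. The appended vector $a$ forces this obstruction to vanish.

\section{Preparations}

\subsection{An exact complex}\label{sec-exact}

Let $X$ be a finite set, $L\su\F_p^X$ a subspace and $k$ a positive integer. For $I\su[k]$, let $X_I$ be the set of tuples $(x_1,\dots,x_k)\in X^k$ in which the entries $x_i$ with $i\notin I$ are distinct. Let $C_I$ be the space of functions $F\colon X_I\to\F_p$ with the following property: for every $i\in I$, fixing all variables except $x_i$ gives a function in $L$. If $f_1,\dots,f_r$ is a basis of $L$, then a basis of $C_I$ is given by the functions
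\begin{equation}\label{eq-basis}
\prod_{i\in I}f_{b_i}(x_i)\prod_{i\notin I}\one[x_i=y_i],
\end{equation}
where $b_i\in[r]$ for $i\in I$, and the elements $y_i\in X$ for $i\notin I$ are distinct.

For $i\in I$ we have $X_{I\setminus\{i\}}\su X_I$, and restriction maps $C_I$ to $C_{I\setminus\{i\}}$. For $I=\{i_1<\dots<i_j\}$, write $e_I=e_{i_1}\wedge\dots\wedge e_{i_j}$ in the exterior algebra of $\F_p^k$. We define a chain complex $C(k,L)$ by
\[C_j=\bigoplus_{|I|=j}C_I\, e_I,\qquad \partial(Fe_I)=\sum_{s=1}^{j}(-1)^{s-1}\,F|_{X_{I\setminus\{i_s\}}}\,e_{I\setminus\{i_s\}}.\]
Thus $C_0$ consists of all functions on $k$-tuples of distinct elements of $X$, and $C_k\cong L^{\otimes k}$.

Say that $L$ is \emph{$k$-thick} if $|Y|\ge k(c_L(Y)+1)-1$ for all $Y\su X$ with $c_L(Y)\ge1$.

\begin{proposition}\label{prop-exact}
If $L$ is $k$-thick, then $H_j(C(k,L))=0$ for all $j\ge 1$.
\end{proposition}

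We use the following form of the Acyclicity Lemma of Peskine and Szpiro \cite{peskine-szpiro}. It follows by localizing at a minimal prime in the support of $\bigoplus_{j\ge1}H_j$ and applying \cite[Lemma 20.11]{eisenbud}.

\begin{theorem}[Acyclicity Lemma]\label{thm-acyclic}
Let $R$ be a polynomial ring in finitely many variables over a field, and let $0\to M_k\to\dots\to M_0$ be a complex $M$ of finitely generated free $R$-modules. Suppose that $H_j(M_\pp)=0$ for all $j\ge1$ and all prime ideals $\pp$ of height less than $k$. Then $H_j(M)=0$ for all $j\ge 1$.
\end{theorem}

We will realize $C(k,L)$ as a graded piece of a complex of free modules. The latter is the complex of Lebelt \cite{lebelt} and Weyman \cite{weyman} for the $k$-th exterior power of a cokernel, and we verify what we need about it directly.

\begin{proof}[Proof of Proposition \ref{prop-exact}]
Fix a basis $f_1,\dots,f_r$ of $L$ and let $B=[k]\times[r]$. Let $R=\F_p[u_{i,x}\mid i\in[k],\,x\in X]$, and let $E$ be the free $R$-module with basis $(z_x)_{x\in X}$. For $(i,b)\in B$, put
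\[w_{i,b}=\sum_{x\in X}u_{i,x}f_b(x)\,z_x\in E.\]
For $\alpha\in\Z_{\ge0}^B$, let $[\alpha]$ be a formal symbol and let $|\alpha|$ be the sum of the entries of $\alpha$. We write $1_J$ for the indicator vector of $J\su B$. For $0\le j\le k$, define
\[M_j=\bigoplus_{|\alpha|=j}[\alpha]\otimes\textstyle\bigwedge^{k-j}E,\qquad\displaystyle \partial([\alpha]\otimes\omega)=\sum_{\beta\in\supp\alpha}[\alpha-1_{\{\beta\}}]\otimes w_\beta\wedge\omega.\]
The $w_\beta$ anticommute and square to zero, so $\partial^2=0$.

\textbf{Step 1: The vectors $w_\beta$ are independent outside of codimension $k$.} Let $\mathfrak a\su R$ be the ideal generated by the $kr\times kr$ minors of the matrix with columns $w_\beta$. We claim that its zero set $V$ over $\overline{\F}_p$ has codimension at least $k$. A point $u$ lies in $V$ if and only if there are $\theta_1,\dots,\theta_k\in L\otimes\overline{\F}_p$, not all zero, with
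\begin{equation}\label{eq-kernel}
\sum_{i=1}^k u_{i,x}\theta_i(x)=0\qquad\text{for all }x\in X.
\end{equation}
Let $Y$ be the union of the supports of the $\theta_i$. The number $c_L(Y)$ is not affected by extending the field, so $c_L(Y)\ge1$. For given $Y$, the tuple $(\theta_1,\dots,\theta_k)$ ranges, up to scalars, over an open subset of a projective space of dimension $kc_L(Y)-1$. For each such tuple, (\ref{eq-kernel}) consists of $|Y|$ non-trivial linear equations in disjoint sets of variables. Hence the points $u$ arising from $Y$ form a set of dimension at most
\[k|X|-|Y|+kc_L(Y)-1\le k|X|-k,\]
where we used that $L$ is $k$-thick. There are finitely many sets $Y$, so the claim follows.

\textbf{Step 2: The complex $M$ has no homology in positive degrees.} Let $\pp$ be a prime ideal of height less than $k$. By Step 1 it does not contain $\mathfrak a$, so the $w_\beta$ can be extended to a basis of $E_\pp$. Fix $\nu\in\Z_{\ge0}^B$, and a wedge product $\omega$ of $k-|\nu|$ distinct vectors from the rest of this basis. The elements
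\[[\nu-1_J]\otimes\Big(\bigwedge_{\beta\in J}w_\beta\Big)\wedge\omega\qquad\text{with }J\su\supp\nu\]
span a subcomplex of $M_\pp$, and $M_\pp$ is the direct sum of these subcomplexes. If $\nu=0$, the subcomplex is concentrated in degree $0$. If $\nu\ne0$, it is isomorphic to the exterior algebra on the $w_\beta$ with $\beta\in\supp\nu$, the differential being multiplication by their sum. This complex is exact. So $H_j(M_\pp)=0$ for $j\ge 1$, and Theorem \ref{thm-acyclic} gives $H_j(M)=0$ for $j\ge1$.

\textbf{Step 3: The complex $C(k,L)$ is a direct summand of $M$.} We grade $M$ by $\Z^k\times\Z^X$. Writing $\eps_i$ and $\eps_x$ for the unit vectors, let
\[\deg u_{i,x}=(\eps_i,-\eps_x),\qquad \deg z_x=(0,\eps_x),\qquad \deg[\alpha]=\Big(\sum_{(i,b)\in B}\alpha_{i,b}\,\eps_i,\ 0\Big).\]
Then $\partial$ preserves degrees. The part of $M_j$ of degree $((1,\dots,1),0)$ has an $\F_p$-basis consisting of the elements
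\[\big[1_{\{(i,b_i)\,\mid\, i\in I\}}\big]\otimes\bigwedge_{i\notin I}u_{i,y_i}z_{y_i},\]
where $|I|=j$, $b_i\in[r]$, the $y_i\in X$ are distinct, and the wedge product is taken in increasing order of $i$. Identify this element with the function (\ref{eq-basis}) multiplied by $\prod_{i\in I}(-1)^{i-1}\cdot e_I$.

The differential of $M$ removes some $i\in I$ and inserts the factor $\sum_y f_{b_i}(y)u_{i,y}z_y$. The terms in which $y$ is one of the $y_{i'}$ vanish, so this is exactly restriction to $X_{I\setminus\{i\}}$. Moving the new factor to its place gives the sign $(-1)^{|[i-1]\setminus I|}$, which differs from the sign $(-1)^{|[i-1]\cap I|}$ in $C(k,L)$ by $(-1)^{i-1}$. So our identification is an isomorphism of complexes, and the proposition follows from Step 2.
\end{proof}

\subsection{The cyclic symmetry}\label{sec-cyclic}

Now let $k=p$, and let $G$ be the group generated by the cycle $\tau=(1\,2\,\dots\,p)$. It acts on functions by $(\tau F)(x_1,\dots,x_p)=F(x_{\tau(1)},\dots,x_{\tau(p)})$, and on the complex $C(p,L)$ by
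\[\tau(F\,e_{i_1}\wedge\dots\wedge e_{i_j})=(\tau F)\,e_{\tau(i_1)}\wedge\dots\wedge e_{\tau(i_j)}.\]
This action commutes with $\partial$. Let $N=1+\tau+\dots+\tau^{p-1}$, and let $\one$ denote the constant function $1$.

\begin{lemma}\label{lem-cyclic}
Suppose that $X\ne\emptyset$, that $\one\in L$, and that $H_j(C(p,L))=0$ for all $j\ge2$. Then there is no $\eta\in C_1$ with $\one e_1+N\eta\in\partial C_2$.
\end{lemma}

\begin{proof}
We use the Tate cohomology groups $\widehat H^i$ of $G$, see \cite[Chapter VI]{brown}. They vanish on free $\F_p[G]$-modules, short exact sequences induce natural long exact sequences, and $\widehat H^0(A)=A^G/NA$.

Let $\Lambda_j=\bigwedge^j\F_p^p$, with the differential $\partial e_I=\sum_s(-1)^{s-1}e_{I\setminus\{i_s\}}$. This complex is exact, as multiplication by $e_1$ is a contracting homotopy. The map $\iota(e_I)=\one e_I$ is a $G$-equivariant chain map from $\Lambda$ to $C(p,L)$. With $Q'=\Lambda_1/\partial\Lambda_2$ and $Q=C_1/\partial C_2$, it induces a morphism between the exact sequences
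\[0\to\Lambda_p\to\dots\to\Lambda_1\to Q'\to0\qquad\text{and}\qquad 0\to C_p\to\dots\to C_1\to Q\to 0.\]
Since $p$ is prime, $G$ acts freely on the $j$-element subsets of $[p]$ for $1\le j\le p-1$. So $\Lambda_j$ and $C_j$ are free $\F_p[G]$-modules for these $j$. The connecting homomorphisms therefore give isomorphisms
\[\widehat H^0(Q')\cong\widehat H^{p-1}(\Lambda_p)\qquad\text{and}\qquad \widehat H^0(Q)\cong\widehat H^{p-1}(C_p),\]
which are compatible with $\iota$.

For any $x\in X$, the map $Fe_{[p]}\mapsto F(x,\dots,x)e_{[p]}$ is a $G$-equivariant left inverse of $\iota\colon\Lambda_p\to C_p$. So $\iota$ is injective on $\widehat H^{p-1}(\Lambda_p)$, and hence also on $\widehat H^0(Q')$. The module $Q'$ is one-dimensional, it is spanned by the class of $e_1$, and $G$ acts trivially on it. Thus $NQ'=0$, and $e_1$ gives a non-zero element of $\widehat H^0(Q')$. Consequently the class of $\one e_1$ in $Q$ does not lie in $NQ$.
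\end{proof}

\section{Proof of Theorem \ref{thm-technical}}

In part (b) we put $d=n-1$, so that $p(d+1)>n(p-1)$ in both parts. Let $L=L_d(S)$, and note that $\one\in L$. Suppose for contradiction that the conclusion fails. In both parts $S$ is then EGZ-free.

\subsection{The zero-sum cycle and part (a)}

For vectors of variables $v_1,\dots,v_p$, where $v_i=(v_{i,1},\dots,v_{i,n})$, consider the polynomial
\[T(v_1,\dots,v_p)=\prod_{t=1}^n\big(1-(v_{1,t}+\dots+v_{p,t})^{p-1}\big).\]
It has degree $n(p-1)$ and constant term $1$, and it is symmetric in $v_1,\dots,v_p$. On vectors in $\Fpn$, it takes the value $1$ if they sum to zero and the value $0$ otherwise. We regard polynomials in the $v_i$ as functions of indices $x_i\in X$ by substituting $v_i=a_{x_i}$.

In every monomial of $T$, the exponents of $v_{1,t},\dots,v_{p,t}$ sum to $0$ or $p-1$ for each $t$. So they can only be all equal if they are all zero. Hence the non-constant terms of $T$ fall into $G$-orbits of size $p$. From each orbit, choose one term whose degree in $v_p$ is the smallest among its degrees in $v_1,\dots,v_p$. Let $P$ be the sum of the chosen terms, so that
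\[T=1+NP.\]
Each term of $P$ has degree at most $n(p-1)/p<d+1$ in $v_p$. So $P$ defines an element of $C_{\{p\}}$ in the complex $C=C(p,L)$. Let
\[\zeta=\one e_1+N(Pe_p)\in C_1.\]
Then $\partial\zeta$ is the restriction of $T$ to the $p$-tuples of distinct indices. Since $S$ is EGZ-free, we have $\partial\zeta=0$. By Lemma \ref{lem-cyclic}, we reach a contradiction as soon as we show that
\begin{equation}\label{eq-goal}
H_j(C)=0\ \text{ for all }j\ge2,\qquad\text{and}\qquad \zeta\in\partial C_2.
\end{equation}
The hypothesis of (a) says that $L$ is $p$-thick. In this case (\ref{eq-goal}) follows from Proposition \ref{prop-exact}, which proves (a).

\subsection{Part (b)}

Now we have $|Y|\ge(p-1)(c_L(Y)+1)$ whenever $c_L(Y)\ge1$. In particular $L$ is $(p-1)$-thick, and no non-zero function in $L$ is supported on a single index. So for each $x\in X$, restriction to $X\setminus\{x\}$ is an isomorphism from $L$ onto a subspace $L^x\su\F_p^{X\setminus\{x\}}$. For $Y\su X\setminus\{x\}$ we have $c_{L^x}(Y)=c_L(Y\cup\{x\})$. Hence $L^x$ is also $(p-1)$-thick.

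Let $C'\su C$ be the subcomplex formed by the summands $C_Ie_I$ with $p\notin I$. Decomposing functions according to the value $x$ of the last variable, and using $L\cong L^x$, we obtain
\[C'\cong\bigoplus_{x\in X}C(p-1,L^x).\]
In the remaining summands, the last variable is unrestricted and the dependence on it lies in $L$. So, writing $D=C(p-1,L)$, we have $(C/C')_j\cong D_{j-1}\otimes L$, compatibly with the differentials. The long exact homology sequence thus contains
\[\bigoplus_{x\in X}H_j(C(p-1,L^x))\longrightarrow H_j(C)\longrightarrow H_{j-1}(D)\otimes L.\]
By Proposition \ref{prop-exact}, the left-hand term vanishes for $j\ge1$ and the right-hand term vanishes for $j\ge2$. Therefore $H_j(C)=0$ for $j\ge2$, and the map
\[H_1(C)\longrightarrow H_0(D)\otimes L=(D_0/\partial D_1)\otimes L\]
is injective. It sends the class of a cycle to the class of its $e_p$-component, and the $e_p$-component of $\zeta$ is $P$. So in order to prove (\ref{eq-goal}), it remains to show that $P\in(\partial D_1)\otimes L$.

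Call a term of a polynomial \emph{low} if it has degree at most $n-1$ in at least one of $v_1,\dots,v_{p-1}$. A low term in $v_1,\dots,v_{p-1}$ defines an element of $\partial D_1$. Hence the low terms of $P$ lie in $(\partial D_1)\otimes L$.

Since $\deg T=n(p-1)$, a term of $T$ that is not low has degree exactly $n$ in each of $v_1,\dots,v_{p-1}$ and degree $0$ in $v_p$. Such a term is the only member of its orbit whose smallest degree occurs in $v_p$, so it is a term of $P$. Let $U(v_1,\dots,v_{p-1})$ be the sum of all these terms. Then $P-U$ consists of low terms, and so does
\[T(v_1,\dots,v_{p-1},a)-U(v_1,\dots,v_{p-1}),\]
where $a$ is the vector appended to $S$. We assumed that the extended sequence is EGZ-free, so $T(v_1,\dots,v_{p-1},a)$ vanishes on all $(p-1)$-tuples of distinct indices in $X$. In other words, it is zero as an element of $D_0$. It follows that $U\in\partial D_1$, and therefore
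\[P=(P-U)+U\otimes\one\in(\partial D_1)\otimes L.\]
This proves (\ref{eq-goal}) and completes the proof of Theorem \ref{thm-technical}.\qed

\end{document}
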